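\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\stirlingI}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf Genus distribution polynomials of bicellular bicolored maps:
a short proof of the formula and of real-rootedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\bigskip
\noindent{\bf Abstract.}
The genus distribution of one-face bicolored maps with prescribed white
degrees is known from work of Jackson, Zagier and Stanley. Bai and Chen (2024)
found a formula for two faces, when all white degrees exceed the length of the
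shorter face, and deduced that the genus polynomial has only real zeros. Their
proof evaluates and sums several families of irreducible characters. In this
paper, we first obtain their formula from a commutator acting on the
Vandermonde determinant, which reduces the count to a telescoping sum. No
character is evaluated. We then observe that the formula has the shape of the
one-face formula with one factor differentiated, so that the zeros can be
located with the Gauss--Lucas theorem. The argument also allows white degrees
equal to the length of the shorter face, and it extends to a family of maps
with any number of faces.

\section{Introduction}

A bicolored map is a connected graph, with its vertices properly colored black
and white, that is cellularly embedded in an oriented surface. When the edges
are labeled by $[n]=\{1,\ldots,n\}$, such a map amounts to a factorization
$\gamma=\alpha\beta$ in the symmetric group $\mathfrak S_n$ for which
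$\langle\alpha,\gamma\rangle$ is transitive~\cite{LZ}. The cycles of $\alpha$,
$\beta$ and $\gamma$ are the white vertices, the black vertices and the faces.
If $\kappa(\pi)$ is the number of cycles of $\pi$, the genus $g$ is given by
\[
\kappa(\alpha)+\kappa(\beta)+\kappa(\gamma)-n=2-2g .
\]

Let $\CC_\mu$ be the set of permutations of cycle-type
$\mu=(\mu_1,\ldots,\mu_d)\vdash n$. For $\eta\vdash n$ and a fixed
$\gamma\in\CC_\eta$, put
\[
P_{\eta,\mu}(x)=\frac1{|\CC_\mu|}\sum_{\alpha\in\CC_\mu}x^{\kappa(\alpha\gamma)},
\]
and let $P^\bullet_{\eta,\mu}(x)$ be the part contributed by those $\alpha$ for
which $\langle\alpha,\gamma\rangle$ is transitive. A map with two faces is
called bicellular. If $B^g_{p,n}(\mu)$ counts the labeled bicolored maps of
genus $g$ with face-type $[p,n-p]$ and white degrees $\mu$, then
\begin{equation}\label{eq:def}
P^\bullet_{[p,n-p],\mu}(x)=\sum_{g\ge0}
\frac{B^g_{p,n}(\mu)}{|\CC_{[p,n-p]}|\cdot|\CC_\mu|}\,x^{n-d-2g}.
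\end{equation}

The one-face polynomial $P_{[n],\mu}$ was determined by Harer and
Zagier~\cite{HZ} when all parts of $\mu$ equal $2$, and in various forms by
Jackson~\cite{Jackson}, Zagier~\cite{Zagier} and Stanley~\cite{Stanley} in
general. Stanley also showed that its zeros are purely imaginary. Bai and Chen
treated two faces, first for $p=2$ in~\cite{BC1} and then for all $p\le n-p$
in~\cite{BC}. Their main result consists of explicit formulas for the
polynomial~\eqref{eq:def} and its coefficients when $\min(\mu)>p$, and the
conclusion that its zeros are purely imaginary. They state the same for
$\mu=[p,n-p]$. Their proof starts from a factorization formula of Chen,
computes the relevant characters by the Murnaghan--Nakayama rule, and collapses
the resulting multiple sums. The cases $n-2p\le1$ are checked separately. For
the zeros, they combine a theorem of Stanley with a further lemma, applied
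repeatedly, on polynomials having both real and non-real zeros.

Here we prove all these statements under the single hypothesis $\min(\mu)\ge p$,
which contains both of their cases. There are two steps. First, the value of the
polynomial at a positive integer is an eigenvalue of a differential operator on
the Vandermonde determinant. For reasons of degree the connected maps come from
one commutator, and its eigenvalue telescopes. Second, in the basis $\binom xr$
the coefficients are those of a product of two polynomials, one of them a $p$-th
derivative. The Gauss--Lucas theorem then reduces the question of zeros to the
lemma used in the one-face case. We prove that lemma too, so that only textbook
facts are quoted.

Several ingredients are borrowed. Commuting operators until they annihilate a
vacuum vector is the standard method of the infinite wedge, applied to double
Hurwitz numbers by Okounkov~\cite{Okounkov} and Johnson~\cite{Johnson}, and to
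dessins d'enfants by Hahn, Kramer and Lewa\'nski~\cite{HKL}. In particular,
Johnson obtains product formulas in chambers where only one commutator survives.
Our first step is a version of this method in finitely many variables.
Lemma~\ref{lem:eigen} is an algebraic form of the known link between cycle
counts and traces of complex Ginibre matrices; see Dubach~\cite{Dubach}, and
Dubach and Mai~\cite{DM} for an application to a bipartite Harer--Zagier
formula. Lemma~\ref{lem:line} is a case of \cite[Theorem~3.2]{Stanley} in
another basis, and its proof is the comparison of moduli used there and
in~\cite{PS,BC}; see also~\cite{RV}. Our contribution is the resulting short
derivation of the formulas of Bai and Chen, together with the
factorization~\eqref{eq:factor} and its use.

Section~\ref{sec2} sets up the operators. The formulas are proved in
Section~\ref{sec3} (Theorem~\ref{thm:formula}). In Section~\ref{sec4} we locate
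the zeros (Theorem~\ref{thm:zeros}), deduce log-concavity, and give the
extension to more faces.

\section{Alternating polynomials}\label{sec2}

Fix an integer $N\ge1$, and let $\Delta=\det(z_i^{N-j})_{i,j=1}^N$ be the
Vandermonde determinant. For a linear operator $L$ on $\mathbb Q[z]$, let
$\widehat L$ be the operator on $\mathbb Q[z_1,\ldots,z_N]$ obtained by letting
$L$ act on the variable $z_i$ and summing over $i$. We identify a polynomial with
multiplication by it, and write $\partial=d/dz$ and $[K,L]=KL-LK$. Put
\[
S_m=\widehat{z^m}=\sum_i z_i^m,\qquad
D_m=\widehat{\partial^m}=\sum_i\frac{\partial^m}{\partial z_i^m},
\]
and let $S_\mu=\prod_jS_{\mu_j}$ and $D_\mu=\prod_jD_{\mu_j}$.

\begin{lemma}\label{lem:rules}
Let $K$ and $L$ be linear operators on $\mathbb Q[z]$.
\begin{itemize}
\item[(a)] $[\widehat K,\widehat L]=\widehat{[K,L]}$.
\item[(b)] $\widehat L$ preserves alternating polynomials. An alternating
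polynomial of degree at most $\deg\Delta$ is a constant multiple of $\Delta$, and
one of smaller degree is zero.
\item[(c)] If $Lz^k=\ell_kz^k$ for all $k\ge0$, then
$\widehat L\Delta=(\ell_0+\cdots+\ell_{N-1})\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Operators acting on different variables commute. (b) $\widehat L$ commutes
with permutations of the variables, and $\Delta$ divides every alternating
polynomial. (c) Each monomial of $\Delta$ has the exponents $0,\ldots,N-1$ in
some order.
\end{proof}

Below, $\lambda=(\lambda_1,\ldots,\lambda_N)$ runs over the partitions of $n$
with at most $N$ parts, padded with zeros. Let $\chi^\lambda$ be the
corresponding irreducible character of $\mathfrak S_n$, let $f^\lambda$ be its
dimension, and let $s_\lambda=\det(z_i^{\lambda_j+N-j})/\Delta$ be the Schur
polynomial. The Frobenius formula, and the hook-content formula combined with the
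hook length formula \cite[Sections 7.17, 7.18 and 7.21]{EC2}, state that
\begin{equation}\label{eq:classical}
S_\eta=\sum_\lambda\chi^\lambda(\eta)s_\lambda,\qquad
s_\lambda(1,\ldots,1)=\frac{f^\lambda c_\lambda}{n!},
\end{equation}
where $c_\lambda=\prod_{j=1}^N(\lambda_j+N-j)!/(N-j)!$. Characters are needed
only in the next proof.

\begin{lemma}\label{lem:eigen}
For all $\eta,\mu\vdash n$, we have
$D_\mu S_\eta\Delta=n!\,P_{\eta,\mu}(N)\,\Delta$.
\end{lemma}

\begin{proof}
Setting all $z_i=1$ in~\eqref{eq:classical} gives
$n!\,N^{\kappa(\pi)}=\sum_\lambda f^\lambda c_\lambda\chi^\lambda(\pi)$. By
Schur's lemma, the average of the elements of $\CC_\mu$ acts in the
representation $\lambda$ as the scalar $\chi^\lambda(\mu)/f^\lambda$. Taking
$\pi=\alpha\gamma$ and averaging over $\alpha$, we get
\[
n!\,P_{\eta,\mu}(N)=\sum_\lambda c_\lambda\,\chi^\lambda(\mu)\chi^\lambda(\eta).
\]
Now take the scalar product in which the monomials $\prod_iz_i^{k_i}$ are
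orthogonal with squared norms $\prod_ik_i!$. Then $\partial/\partial z_i$ is
adjoint to $z_i$. The determinants $s_\lambda\Delta$ have no monomials in common,
and the squared norm of $s_\lambda\Delta$ is
$N!\prod_j(\lambda_j+N-j)!=c_\lambda\langle\Delta,\Delta\rangle$. Hence
\[
\langle\Delta,D_\mu S_\eta\Delta\rangle
=\langle S_\mu\Delta,S_\eta\Delta\rangle
=\sum_\lambda c_\lambda\,\chi^\lambda(\mu)\chi^\lambda(\eta)\,
\langle\Delta,\Delta\rangle .
\]
This suffices, since $D_\mu S_\eta\Delta$ is a constant multiple of $\Delta$ by
Lemma~\ref{lem:rules}(b).
\end{proof}

\section{Counting bicellular bicolored maps}\label{sec3}

From now on $n=p+q$ with $0<p\le q$, and $\mu=(\mu_1,\ldots,\mu_d)\vdash n$. We
write $(x)_m=x(x-1)\cdots(x-m+1)$, and $[y^m]$ for the coefficient of $y^m$. Put
\[
\VV_\mu(y)=\prod_{j=1}^d\big\{(1+y)^{\mu_j}-1\big\},\qquad
G(x)=p!\,q!\binom xp\,[y^q]\,\VV_\mu(y)(1+y)^{x-p}.
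\]
Note that $G(0)=\cdots=G(p-1)=0$. The proof rests on the one-variable operator
\[
L_\mu=[\partial^{\mu_1},[\partial^{\mu_2},\ldots,[\partial^{\mu_d},z^q]\ldots]] .
\]
We first compute it, and then show that it counts the connected maps.

\begin{lemma}\label{lem:L}
For all $k\ge0$, we have $L_\mu z^k=G(k)z^{k-p}$.
\end{lemma}

\begin{proof}
Expanding the commutators gives
$L_\mu=\sum_{I\subseteq[d]}(-1)^{d-|I|}\partial^{s}z^q\partial^{n-s}$, where
$s=\sum_{j\in I}\mu_j$. We have
\[
\partial^sz^q\partial^{n-s}z^k=(k)_{n-s}\,(k-p+s)_s\,z^{k-p}
=(k)_p\,(k-p+s)_q\,z^{k-p},
\]
because both coefficients are polynomials in $k$ that equal
$\frac{k!\,(k-p+s)!}{(k-p)!\,(k-n+s)!}$ for $k\ge n$. It remains to use
$(k-p+s)_q=q!\,[y^q](1+y)^{k-p+s}$ and
$\sum_I(-1)^{d-|I|}(1+y)^s=\VV_\mu(y)$.
\end{proof}

\begin{lemma}\label{lem:connected}
If $\min(\mu)\ge p$, then
$\widehat{L_\mu}S_p\Delta=n!\,P^\bullet_{[p,q],\mu}(N)\,\Delta$.
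\end{lemma}

\begin{proof}
Move the factors of $D_\mu$ past $S_q$ with the rule
$D_m\widehat L=\widehat{[\partial^m,L]}+\widehat LD_m$ of
Lemma~\ref{lem:rules}(a). This gives
\begin{equation}\label{eq:leibniz}
D_\mu S_q=\sum_{J\subseteq[d]}\widehat{L_{\mu\setminus J}}\prod_{j\in J}D_{\mu_j},
\end{equation}
where $L_{\mu\setminus J}$ is defined like $L_\mu$ with the commutators indexed
by $J$ left out. Apply both sides to $S_p\Delta$. The left side gives
$n!\,P_{[p,q],\mu}(N)\Delta$. On the right, every term with
$\sum_{j\in J}\mu_j>p$ vanishes by Lemma~\ref{lem:rules}(b). Also,
$\langle\alpha,\gamma\rangle$ is intransitive exactly when $\alpha$ preserves the
set $A$ of letters of a chosen $p$-cycle of $\gamma$. If $\min(\mu)>p$, no
$\alpha\in\CC_\mu$ preserves $A$ and only $J=\emptyset$ survives, so we are done.

Suppose that $t\ge1$ parts of $\mu$ equal $p$, and let $\mu'\vdash q$ be $\mu$
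with one of them removed. Then $t$ more terms survive, each equal to
$\widehat{L_{\mu'}}D_pS_p\Delta$. Applying~\eqref{eq:leibniz} for $\mu'$ to
$\Delta$ shows that $\widehat{L_{\mu'}}\Delta=D_{\mu'}S_q\Delta$. So by
Lemma~\ref{lem:eigen} these terms add up to
\[
t\,p!\,q!\,P_{[p],[p]}(N)\,P_{[q],\mu'}(N)\,\Delta .
\]
On the other hand, the $\alpha\in\CC_\mu$ preserving $A$ are the products of a
$p$-cycle on $A$ and a permutation of type $\mu'$ on its complement. They form a
fraction $t/\binom np$ of $\CC_\mu$, since every element of $\CC_\mu$ preserves
exactly $t$ sets of size $p$. Thus they contribute
$t\,p!\,q!\,P_{[p],[p]}P_{[q],\mu'}$ to $n!\,P_{[p,q],\mu}$. Subtracting this
contribution from both sides proves the lemma.
\end{proof}

We can now prove the formulas of Bai and Chen~\cite{BC}.

\begin{theorem}\label{thm:formula}
Suppose $0<p\le n-p$, and let $\mu\vdash n$ have $d$ parts, all at least $p$. Then
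\begin{equation}\label{eq:poly}
\binom np P^\bullet_{[p,n-p],\mu}(x)
=[y^{n-p}]\,\VV_\mu(y)\sum_{i=0}^{p-1}\binom{x+i}p(1+y)^{x+i-p}.
\end{equation}
Moreover, for $g\ge0$ and $m=n-d-2g\ge0$,
\begin{equation}\label{eq:B}
\frac{B^g_{p,n}(\mu)}{|\CC_{[p,n-p]}|\cdot|\CC_\mu|}
=\sum_{k=0}^{2g}\frac{(-1)^k}{(m+k)!}\stirlingI{m+k}{m}W_{n,m+k},
\end{equation}
where $\stirlingI rm$ is the signless Stirling number of the first kind and
\[
W_{n,r}=\binom np^{-1}[y^{n-p}]\,\VV_\mu(y)
\sum_{a\ge\max(0,r-p)}y^a\binom{p+a}a\binom p{p+a-r+1}.
\]
\end{theorem}

\begin{proof}
Since $L_\mu$ lowers degrees by $p$, we have $\widehat{L_\mu}\Delta=0$, and
therefore $\widehat{L_\mu}S_p\Delta=\widehat{[L_\mu,z^p]}\Delta$. By
Lemma~\ref{lem:L}, the operator $[L_\mu,z^p]$ multiplies $z^k$ by $G(k+p)-G(k)$.
So Lemmas~\ref{lem:connected} and~\ref{lem:rules}(c) give
\[
n!\,P^\bullet_{[p,q],\mu}(N)=\sum_{k=0}^{N-1}\big\{G(k+p)-G(k)\big\}
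=\sum_{i=0}^{p-1}G(N+i).
\]
This holds for every $N\ge1$, which proves~\eqref{eq:poly}.

The rest is a change of basis. For $a\ge0$ put
$v_a=\binom{p+a}a[y^{q-a}]\VV_\mu(y)$. From
$\binom xp\binom{x-p}a=\binom{p+a}a\binom x{p+a}$ we get
$G(x)=p!\,q!\sum_av_a\binom x{p+a}$. By the identities of Pascal and Vandermonde,
\[
\sum_{i=0}^{p-1}\binom{x+i}{p+a}=\binom{x+p}{p+a+1}-\binom x{p+a+1}
=\sum_{b=0}^{p-1}\binom pb\binom x{a+b+1}.
\]
Consequently,
\begin{equation}\label{eq:binomial}
\binom npP^\bullet_{[p,q],\mu}(x)
=\sum_{a\ge0}\sum_{b=0}^{p-1}v_a\binom pb\binom x{a+b+1}.
\end{equation}
Collecting the terms with $a+b+1=r$ gives
$P^\bullet_{[p,q],\mu}(x)=\sum_rW_{n,r}\binom xr$. Only $r\le n-d$ occurs,
by~\eqref{eq:def}. As $[x^m]\binom xr=(-1)^{r-m}\stirlingI rm/r!$, taking the
coefficient of $x^m$ yields~\eqref{eq:B}.
\end{proof}

For example, $p=3$ and $\mu=[4^2]$ give $(v_0,\ldots,v_3)=(56,272,480,320)$.
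Then~\eqref{eq:binomial} yields $P^\bullet_{[3,5],[4^2]}=(51x^2+31x^4+2x^6)/84$,
in agreement with~\cite{BC}.

\section{Zeros and log-concavity}\label{sec4}

Define a linear map $\Lambda$ and polynomials $\phi_m$, $\phi_\mu$ by
\[
\Lambda(u^k)=\binom x{k+1},\qquad \phi_m(u)=(1+u)^m-u^m,\qquad
\phi_\mu=\prod_j\phi_{\mu_j}.
\]
Since $\phi_\mu(u)=u^n\VV_\mu(1/u)$, the $p$-th derivative of $\phi_\mu$ is
$\phi_\mu^{(p)}=p!\sum_av_au^a$. Also $\phi_p=\sum_{b<p}\binom pbu^b$.
Thus~\eqref{eq:binomial} says that
\begin{equation}\label{eq:factor}
P^\bullet_{[p,q],\mu}(x)=\frac1{(n)_p}\,\Lambda\big(\phi_p\,\phi_\mu^{(p)}\big).
\end{equation}
For comparison, Stanley's one-face formula can be written as
$P_{[n],\mu}=\Lambda(\phi_\mu)$. The same lemma therefore serves for one face and
for two.

\begin{lemma}[cf.\ Stanley~\cite{Stanley}]\label{lem:line}
If all zeros of a nonzero polynomial $w(u)$ have real part $-\frac12$, then all
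zeros of $\Lambda(w)$ have real part $0$.
\end{lemma}

\begin{proof}
We may take $w=\prod_{j=1}^m(u-\omega_j)$, where $|1+\omega_j|=|\omega_j|\ne0$.
Let $T$ be the shift $f(x)\mapsto f(x+1)$. Since
$\Lambda(u^k)=(T-1)^{m-k}\binom x{m+1}$ for $0\le k\le m$, we have
\[
\Lambda(w)=\prod_{j=1}^m\big(1+\omega_j-\omega_jT\big)\binom x{m+1}.
\]
Say that $f$ has \emph{level} $r$ if $f=(x)_{r+1}h(x)$ for a polynomial $h$ with
no zeros off the line $\operatorname{Re}x=r/2$. Then $\binom x{m+1}$ has level
$m$, and a polynomial of level $0$ has all its zeros on the imaginary axis. So it
is enough to show that each factor takes level $r\ge1$ to level $r-1$. We have
\[
(1+\omega-\omega T)f
=(x)_r\big\{(1+\omega)(x-r)h(x)-\omega(x+1)h(x+1)\big\}.
\]
If $\operatorname{Re}x>(r-1)/2$, then $|x-r|<|x+1|$, and $|x-\zeta|<|x+1-\zeta|$
for every zero $\zeta$ of $h$. If $\operatorname{Re}x<(r-1)/2$, all these
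inequalities are reversed. In either case the two terms in braces have different
moduli, so their difference is not zero.
\end{proof}

For $p=1$ and $\mu=[1^n]$ there is no connected map and the polynomial vanishes
identically, so this case must be left out of the next statement.

\begin{theorem}\label{thm:zeros}
Suppose $0<p\le n-p$, and let $\mu\vdash n$ satisfy $\min(\mu)\ge p$ and
$\mu\ne[1^n]$. Then all zeros of $P^\bullet_{[p,n-p],\mu}(x)$ have real part $0$.
\end{theorem}

\begin{proof}
The degree $n-d$ of $\phi_\mu$ is at least $p$, because $d<n$ if $p=1$, and
$d\le n/2$ if $p\ge2$. Hence $\phi_\mu^{(p)}\ne0$. Every zero of any $\phi_m$
satisfies $|1+u|=|u|$, and so lies on the line $\operatorname{Re}u=-\frac12$. By
the Gauss--Lucas theorem, the zeros of the derivative of a nonconstant polynomial
lie in the convex hull of the zeros of that polynomial. So all zeros of
$\phi_p\,\phi_\mu^{(p)}$ lie on this line, and Lemma~\ref{lem:line} applies
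to~\eqref{eq:factor}.
\end{proof}

\begin{corollary}
Under the same hypotheses, $\sum_gB^g_{p,n}(\mu)\,t^g$ has only real zeros, and
the sequence $B^0_{p,n}(\mu),B^1_{p,n}(\mu),\ldots$ is log-concave and unimodal.
\end{corollary}

\begin{proof}
By~\eqref{eq:def}, every zero $t\ne0$ equals $x^{-2}$ for a zero $x$ of
$P^\bullet_{[p,q],\mu}$, and is therefore real. By Newton's inequalities, the
coefficients of a real-rooted polynomial with nonnegative coefficients are
log-concave and unimodal.
\end{proof}

This completes the proof of the main result of~\cite{BC}. Bai and Chen also
conjecture there that $P^\bullet_{\eta,\mu}$ has only imaginary zeros for
arbitrary $\eta$ and $\mu$. The argument above confirms this for a family in
which the short face is replaced by any number of faces.

\begin{proposition}
Let $\eta\vdash n$ consist of the part $q$ and the parts of some $\nu\vdash p$,
and suppose $\min(\mu)>p$. Then
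\[
P^\bullet_{\eta,\mu}(x)=\frac1{(n)_p}\,\Lambda\big(\phi_\nu\,\phi_\mu^{(p)}\big),
\]
and all zeros of this polynomial have real part $0$.
\end{proposition}

\begin{proof}
Every cycle of $\alpha$ meets the $q$-cycle of $\gamma$, so
$P^\bullet_{\eta,\mu}=P_{\eta,\mu}$. Applying~\eqref{eq:leibniz} to $S_\nu\Delta$
gives $n!\,P_{\eta,\mu}(N)\Delta=\widehat{L_\mu}S_\nu\Delta$. Move the factors of
$S_\nu$ to the left one at a time. By Lemma~\ref{lem:rules}(b) only the
commutator survives at each step, so we are left with $\widehat K\Delta$, where
$K=[\ldots[[L_\mu,z^{\nu_1}],z^{\nu_2}],\ldots]$. By Lemma~\ref{lem:L}, $K$
multiplies $z^k$ by the value at $x=k$ of
\[
\prod_i(T^{\nu_i}-1)\,G(x)=p!\,q!\sum_{a,b}v_a\,e_b\binom x{a+b}.
\]
Here $e_b=[u^b]\phi_\nu$, and we used
$\prod_i(T^{\nu_i}-1)=\sum_be_b(T-1)^{p-b}$. Summing over $0\le k<N$, as
Lemma~\ref{lem:rules}(c) requires, turns $\binom k{a+b}$ into $\binom N{a+b+1}$.
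This proves the formula. The proof of Theorem~\ref{thm:zeros} now applies with
$\phi_\nu$ in place of $\phi_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC1} Z.-W. Bai and R. X. F. Chen, Explicit formulas for a family of
hypermaps beyond the one-face case, arXiv:2309.11618.

\bibitem{BC} Z.-W. Bai and R. X. F. Chen, Genus distribution polynomials for
bicellular bicolored maps all with real zeros, arXiv:2410.07248.

\bibitem{Dubach} G. Dubach, On the number of cycles in commutators of random
permutations, arXiv:2111.06311.

\bibitem{DM} G. Dubach and H. A. Mai, On a random matrix proof of a bipartite
Harer--Zagier formula, arXiv:2606.05430.

\bibitem{HKL} M. A. Hahn, R. Kramer and D. Lewa\'nski, Wall-crossing formulae and
strong piecewise polynomiality for mixed Grothendieck dessins d'enfant, monotone,
and simple double Hurwitz numbers, arXiv:1710.01047.

\bibitem{HZ} J. Harer and D. Zagier, The Euler characteristic of the moduli space
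of curves, Invent. Math. 85 (1986), 457--485.

\bibitem{Jackson} D. M. Jackson, Counting cycles in permutations by group
characters, with an application to a topological problem, Trans. Amer. Math. Soc.
299 (1987), 785--801.

\bibitem{Johnson} P. Johnson, Double Hurwitz numbers via the infinite wedge,
arXiv:1008.3266.

\bibitem{LZ} S. K. Lando and A. K. Zvonkin, Graphs on Surfaces and Their
Applications, Springer, Berlin, 2004.

\bibitem{Okounkov} A. Okounkov, Toda equations for Hurwitz numbers, Math. Res.
Lett. 7 (2000), 447--453.

\bibitem{PS} A. Postnikov and R. P. Stanley, Deformations of Coxeter hyperplane
arrangements, J. Combin. Theory Ser. A 91 (2000), 544--597.

\bibitem{RV} F. Rodriguez-Villegas, On the zeros of certain polynomials, Proc.
Amer. Math. Soc. 130 (2002), 2251--2254.

\bibitem{EC2} R. P. Stanley, Enumerative Combinatorics, vol.~2, Cambridge
University Press, Cambridge, 1999.

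\bibitem{Stanley} R. P. Stanley, Two enumerative results on cycles of
permutations, European J. Combin. 32 (2011), 937--943.

\bibitem{Zagier} D. Zagier, On the distribution of the number of cycles of
elements in symmetric groups, Nieuw Arch. Wisk. (4) 13 (1995), 489--495.

\end{thebibliography}

\end{document}
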